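# An elementary proof of Pavlović's theorem in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astala and Manojlović proved that a harmonic quasiconformal gradient mapping of the unit ball of $\mathbb R^3$ onto itself is bi-Lipschitz. We give a short proof using only calculus and textbook facts about the Laplacian. It involves no iteration and no theorem about quasiconformal mappings, and it does not need the gradient hypothesis.

## 1. Introduction

Let $B$ be the open unit ball of $\mathbb R^3$ and $S=\partial B$. For a $3\times3$ matrix $A$, put
$$\|A\|=\max_{|e|=1}|Ae|,\qquad \ell(A)=\min_{|e|=1}|Ae|.$$
These are the extreme singular values of $A$, so they are unchanged by transposition.

**Theorem.** *Let $f:B\to B$ be harmonic, let $K\ge 1$, and suppose that*
$$\|Df\|\le K\,\ell(Df)\quad\text{in }B,\tag{1}$$
$$|f(x)|\to1\quad\text{as }|x|\to1.\tag{2}$$
*Then there is $L<\infty$ such that*
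$$1/L\le \ell(Df)\le\|Df\|\le L\quad\text{in }B.\tag{3}$$
*In particular, every harmonic quasiconformal mapping of $B$ onto itself is bi-Lipschitz.*

To see the last assertion, note that a smooth $K$-quasiconformal mapping satisfies $\|Df\|^3\le K|\det Df|$ everywhere. This gives (1), because $|\det A|\le\|A\|^2\ell(A)$. Every homeomorphism of $B$ onto $B$ satisfies (2). By (3) and the inverse function theorem, both $f$ and $f^{-1}$ have derivative bounded by $L$ on the convex set $B$. Hence both are $L$-Lipschitz.

The case $f=\nabla u$ is the main theorem of Astala and Manojlović [1, Theorem 1.1]. It is a spatial analogue of Pavlović's theorem for the disk [11].

### Previous proofs

*The upper bound* is due to Kalaj [7]. The shorter proof in [1] starts from Gehring's higher integrability theorem and iterates the Sobolev inequality. Gjokaj and Kalaj [4], who treat $C^{1,\alpha}$ domains, start from the boundary Hölder continuity of quasiconformal mappings and iterate an improvement of the exponent.

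*The lower bound* in [1] rests on three results:

- Lewy's theorem on harmonic gradient homeomorphisms [10];
- the Gleason–Wolff theorem on the superharmonicity of $\log|\det D^2u|$ [5];
- the Astala–Gehring version of the Koebe distortion theorem.

Božin and Mateljević [2, Theorem 4.3] used normal families and quasiconformal distortion estimates to reduce the lower bound to the nonvanishing of Jacobians in a class of mappings closed under rescaling and limits. In 2026, Kalaj and Zhu [9] proved that the Jacobian of a nonconstant harmonic quasiregular mapping in $\mathbb R^3$ never vanishes. They use Reshetnyak's compactness and discreteness theorems and a trace identity on the sphere.

Together, [2], [7] and [9] already give the bi-Lipschitz property without the gradient hypothesis. Alternatively, one can combine [9] with a theorem of Kalaj quoted in [14, §7]: a harmonic quasiconformal mapping of the ball onto a bounded $C^1$-Dini domain is bi-Lipschitz if it is a local diffeomorphism.

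### What is new

The contribution is the proof, which uses none of the results above.

| Task | Earlier proofs | This proof |
|---|---|---|
| Upper bound | Quasiconformal regularity theory, then iteration | One barrier and the gradient estimate for positive harmonic functions (Steps 1, 2) |
| Lower bound near $S$ | Gleason–Wolff and Astala–Gehring, or normal families and distortion theory | $1-\lvert f\rvert^2$ has bounded Laplacian, so it is $C^1$ up to $S$ (Step 3) |
| No interior critical point | Lewy's theorem, or Reshetnyak's theorems and the spherical trace identity | Gronwall's inequality and the traces of three explicit matrices (Step 4) |

Step 4 follows the strategy of Kalaj and Zhu, which is to examine the leading Taylor term where its Jacobian is least on the sphere. Identity (6) below is a logarithmic, Cartesian form of their trace identity. In this form it takes only a few lines to prove.

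Some other ingredients also have precedents. The function $1-|f|^2$ and its Green representation appear in [1], and supporting planes are used in [1, 2]. Subharmonic powers of $|f|$ were studied by Kalaj and Manojlović [8], and Kalaj [6] used similar barriers in the plane. The passage from $|f|$ to $Df$ in Step 2 is in the spirit of Pavlović [12].

### Tools

We use the maximum principle, the real analyticity of harmonic functions, and two further standard facts.

**(A)** If $h$ is positive and harmonic in $B$, then $|\nabla h(x)|\le 3h(x)/(1-|x|)$.

Indeed, for $\rho<1-|x|$, the mean value property and the divergence theorem give
$$|\nabla h(x)|=\frac{3}{4\pi\rho^3}\Big|\int_{\partial B(x,\rho)}h\,\nu\,d\sigma\Big|\le \frac{3h(x)}{\rho}.$$

**(B)** If $g$ is bounded and smooth in $B$, its Newtonian potential
$$N(x)=\frac1{4\pi}\int_B\frac{g(y)}{|x-y|}\,dy$$
belongs to $C^1(\mathbb R^3)$, its gradient is obtained by differentiating under the integral, and $\Delta N=-g$ in $B$ [3, Lemmas 4.1 and 4.2].

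## 2. Proof of the theorem

By (2), we can fix $r\in(0,1)$ such that $|f|\ge\frac12$ on the shell $\Sigma=\{r\le|x|<1\}$. Put
$$w=1-|f|^2,\qquad g=-\Delta w=2\sum_{i=1}^3|\nabla f_i|^2\ge0,\qquad \gamma(x)=\frac1{|x|}-1.$$

### Step 1. A barrier

We claim that there are constants $c_0,C_0>0$ such that
$$c_0\gamma\le w\le C_0\gamma\quad\text{on }\Sigma.\tag{4}$$

Let $s=3K^2$ and $v=|f|^{-s}-1$. Since $f$ is harmonic, on $\Sigma$ we have
$$\Delta v=s|f|^{-s-4}\Big((s+2)\,|Df^{T}f|^2-|f|^2\sum_i|\nabla f_i|^2\Big)\ge0.$$
The inequality holds because $|Df^Tf|\ge\ell(Df)|f|$, while $\sum_i|\nabla f_i|^2\le3K^2\ell(Df)^2$ by (1).

Thus $w$ is superharmonic, $v$ is subharmonic, and $\gamma$ is harmonic in the shell. All three are positive on $|x|=r$ and tend to $0$ at $S$. Choose $c_0,C_0>0$ with $c_0\gamma\le w$ and $v\le C_0\gamma$ on $|x|=r$. By the maximum principle, both inequalities hold throughout $\Sigma$. Since $w\le|f|^{-2}-1\le v$, this proves (4).

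### Step 2. The derivative is bounded

Fix $x\in\Sigma$ and let $e=f(x)/|f(x)|$. The function $h=1-e\cdot f$ is positive and harmonic in $B$, and $h(x)=1-|f(x)|\le w(x)$. By (1), (A) and (4),
$$\|Df(x)\|\le K|Df(x)^Te|=K|\nabla h(x)|\le\frac{3K\,w(x)}{1-|x|}\le\frac{3KC_0}{r}.\tag{5}$$
As $Df$ is continuous on $|x|\le r$, it is bounded in $B$.

### Step 3. The derivative is bounded below near $S$

By Step 2, $g$ is bounded. Let $N$ be its Newtonian potential. The reflected function
$$N^*(x)=\frac1{|x|}N\Big(\frac{x}{|x|^2}\Big)=\frac1{4\pi}\int_B\frac{g(y)\,dy}{\sqrt{1-2x\cdot y+|x|^2|y|^2}}$$
is harmonic in $B$, including at the origin, and equals $N$ on $S$. Hence $w=N-N^*$ by the maximum principle. By (B), $w$ is therefore $C^1$ up to $S$.

Since $w=0$ on $S$ and $w\ge c_0(1-|x|)$ on $\Sigma$, we get $|\nabla w|\ge c_0$ on $S$. But $|\nabla w|=2|Df^Tf|\le2\|Df\|$ in $B$. Consequently
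$$\liminf_{|x|\to1}\|Df(x)\|\ge c_0/2.$$

### Step 4. The derivative has no zeros

Suppose that $Df(x_0)=0$. The map $f$ is real analytic, and it is nonconstant by (2). Let $P$ be the first nonzero homogeneous term in the Taylor series of $f(x_0+x)-f(x_0)$. It is a harmonic polynomial map of degree $\mu+1$ for some $\mu\ge1$. It also satisfies (1), because
$$DP(x)=\lim_{t\downarrow0}t^{-\mu}Df(x_0+tx).$$

*The matrix $DP(x)$ is invertible for $x\ne0$.* For $x\in S$, (1) and Euler's identity $DP(x)x=(\mu+1)P(x)$ give
$$\|DP(x)\|\le K(\mu+1)|P(x)|.$$
If $P$ vanished at a point of $S$, then by Gronwall's inequality it would vanish on every great circle through that point, and hence identically. So $P\neq0$ on $S$. Euler's identity now gives $DP\ne0$ on $S$, and (1) gives $\ell(DP)>0$ there. Homogeneity proves the claim.

Thus $\varphi=\log|\det DP|$ is smooth off the origin. After a rotation, its minimum on $S$ is attained at $e_3=(0,0,1)$. Replace $P$ by $DP(e_3)^{-1}P$. This preserves harmonicity and homogeneity and changes $\varphi$ by a constant. Now $DP(e_3)=I$, and homogeneity gives
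$$\varphi(x)\ge3\mu\log|x|,\qquad\text{with equality at }e_3.$$
Since $\Delta\log|x|=|x|^{-2}$, it follows that $\Delta\varphi(e_3)\ge3\mu>0$.

We now compute $\Delta\varphi(e_3)$ directly. Put $A_k=\partial_kDP(e_3)$. Differentiating $\partial_k\varphi=\operatorname{tr}\big((DP)^{-1}\partial_kDP\big)$ and using $\Delta DP=0$, we get
$$\Delta\varphi(e_3)=-\operatorname{tr}\big(A_1^2+A_2^2+A_3^2\big).$$
Euler's identity for $DP$ gives $A_3=\mu I$. The $j$-th column of $A_k$ is $\partial_j\partial_kP(e_3)$, which is symmetric in $j$ and $k$. Also $\partial_2^2P=-\partial_1^2P-\partial_3^2P$. Hence, for some real numbers $a,b,c,d,p,q$,
$$A_1=\begin{pmatrix}a&b&\mu\\ c&d&0\\ p&q&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}b&-a&0\\ d&-c&\mu\\ q&-p-\mu&0\end{pmatrix}.$$
Therefore
$$\begin{aligned}
-\Delta\varphi(e_3)&=\big(a^2+d^2+2bc+2\mu p\big)+\big(b^2+c^2-2ad-2\mu p-2\mu^2\big)+3\mu^2\\
&=(a-d)^2+(b+c)^2+\mu^2>0.
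\end{aligned}\tag{6}$$
This contradicts $\Delta\varphi(e_3)>0$.

### Conclusion

The continuous function $\|Df\|$ is bounded by Step 2, bounded away from zero near $S$ by Step 3, and nowhere zero by Step 4. So it lies between two positive constants on $B$. Together with (1), this proves (3). $\qquad\blacksquare$

## 3. Dependence of the constant

The theorem of Astala and Manojlović is now proved. Their argument also yields a constant depending only on $K$ and $|f(0)|$, although their Theorem 1.1 does not state this. We recover this as well.

For this supplement only, we use a standard consequence of the quasiconformal Schwarz lemma, which is also used in [1]. If $f$ is a $K$-quasiconformal mapping of $B$ onto $B$ and $d_B$ is the hyperbolic distance, then
$$d_B(x,y)\le C_K\big(1+d_B(f(x),f(y))\big),\tag{7}$$
where $C_K$ depends only on $K$. This is [13, Theorem 11.2] applied to $f^{-1}$.

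**Proposition.** *Let $K\ge1$ and $0\le\tau<1$. There is $L=L(K,\tau)$ such that every harmonic $K$-quasiconformal mapping $f$ of $B$ onto $B$ with $|f(0)|\le\tau$ is $L$-bi-Lipschitz.*

*Proof.* By (7) with $y=0$, the radius $r$ in Section 2 can be chosen in terms of $K$ and $\tau$. In Step 1 we may take $C_0=2^s/\gamma(r)$. So the bound (5) is uniform on $\Sigma$. It holds in all of $B$ by the maximum principle, since $Df$ is harmonic.

Suppose there is no uniform lower bound. By (1), there are then such mappings $f^{(j)}$ and points $x_j\in B$ with $\|Df^{(j)}(x_j)\|\to0$. By Arzelà–Ascoli, we may assume that $f^{(j)}$ converges uniformly on $B$ to a harmonic map $f$. The derivatives converge boundedly and locally uniformly.

The limit satisfies (1), (2), $|f|\le 1$ and $|f(0)|\le\tau$. By the maximum principle $f(B)\subset B$, so Section 2 applies to $f$. In particular $Df$ has no zeros, which forces $|x_j|\to1$.

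Define $w_j,g_j,N_j$ from $f^{(j)}$ as before. By dominated convergence, $g_j\to g$ in $L^4(B)$. The kernels $|y|^{-1}$ and $|y|^{-2}$ are locally in $L^{4/3}$, so Hölder's inequality gives $N_j\to N$ in $C^1$ on compact subsets of $\mathbb R^3$. Since $w_j=N_j-N_j^*$, it follows that $\nabla w_j\to\nabla w$ uniformly on $\Sigma$. By Step 3 for $f$,
$$\liminf_j\,2\|Df^{(j)}(x_j)\|\ge\liminf_j|\nabla w_j(x_j)|=\liminf_j|\nabla w(x_j)|>0,$$
a contradiction. $\qquad\blacksquare$
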